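\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
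\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[Hodge Numbers of Rigid Analytic Spaces]{Hodge Numbers of Rigid Analytic Spaces via Affine Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

Let $K$ be a complete, algebraically closed, non-archimedean field of characteristic zero with non-trivial valuation, such as $\CC_p$. A smooth proper rigid analytic space $X$ over $K$ has finite Hodge numbers $h^{p,q}(X)=\dim H^q(X,\Omega^p_X)$. This paper is concerned with the question of which \emph{Hodge vectors}
\[
\big(h^{k,0}(X),\,h^{k-1,1}(X),\,\ldots,\,h^{0,k}(X)\big)
\]
occur in a given degree $k$, for $X$ connected and of arbitrary dimension.

Over $\CC$ this is part of the construction problem, discussed by Simpson in \cite{Simpson}. The Hodge vectors of a compact K\"ahler manifold are symmetric. Conversely, Schreieder \cite{Schreieder} realized every symmetric vector by a projective manifold, provided for $k=2m$ that $h^{m,m}$ is at least a constant depending only on $m$. Paulsen and Schreieder \cite{PS} solved the problem modulo an integer, and van Dobben de Bruyn and Paulsen \cite{DP} did the same in positive characteristic.

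Much less is known for rigid spaces. Over a $p$-adic field the Hodge--de Rham spectral sequence always degenerates, by Scholze \cite{Scholze}, but Hodge symmetry already fails for the Hopf surface. Hansen and Li \cite{HL} proved that $h^{1,0}=h^{0,1}$ when the reduction is projective, and Achinger \cite{Achinger} proved symmetry in all degrees in several further situations. Petrov \cite{Petrov} then found spaces with smooth projective reduction for which symmetry fails in any given degree $k\ge3$. He also showed that good reduction forces the relation
\begin{equation}\label{petrov}
\sum_{p+q=k}(p-q)\,h^{p,q}=0.
\end{equation}
This leaves open whether some trace of symmetry survives in general. One might expect, for instance, an inequality bounding the number of holomorphic $k$-forms by the other Hodge numbers of degree $k$. We shall show that for $k\ge2$ there is no such linear inequality, and that in even degree Schreieder's theorem holds for rigid spaces with the symmetry assumption deleted.

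Two difficulties have to be overcome. The first is to produce holomorphic forms which are not accompanied by other classes. The asymmetry of a Hopf space points the other way, and a $2$-form on a product of Tate curves comes together with classes of types $(1,1)$ and $(0,2)$. We use spaces attached to integral affine structures on nilmanifolds. The centre of a Heisenberg group then supplies two generators whose differentials are exactly the two unwanted classes.

The second difficulty is to control everything else in degree $k$. With finite groups one can isolate a desired product of classes of small degree. But the square of an anti-invariant $2$-form is invariant, and such squares feed back into degree $k$ when $k$ is even. We remove them with infinite groups of automorphisms, built from symplectic and orthogonal groups and from the units of a totally real field. These groups appear as the monodromy of a family whose base has free topological fundamental group. The additional cohomology of such a family can be confined to odd degrees.

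Here is an outline of the paper. \S1 collects what we need about finite quotients. The use of products and sign characters to isolate classes follows Cynk and Hulek \cite{CH} and Schreieder \cite{Schreieder}. We make actions free by Serre's device, as is also done in \cite{Petrov}.

In \S2 we glue two domains in projective space along several necks, twisting by automorphisms of a fibre. The bases obtained in this way are non-archimedean versions of the Schottky manifolds of Nori \cite{Nori} and Kato \cite{Kato}; see also \cite{Larusson}. In low degrees the Hodge groups can be read off from the dual graph of the gluing.

The main calculations are in \S3. We attach a rigid space to an integral affine nilmanifold, as in Kontsevich and Soibelman \cite{KS}. Its Hodge groups are the cohomology groups of the affine manifold with coefficients in exterior powers of the cotangent local system. An identification of this kind was proved by Gross and Siebert \cite{GS} for toric log Calabi--Yau spaces; in our case it has a short direct proof. We then work out three examples.

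In \S4 these pieces are combined to prove the following.

\begin{theorem}\label{main}
Let $k\ge1$, and let $(h^{k,0},\ldots,h^{0,k})$ be a vector of non-negative integers. It is the Hodge vector of a connected smooth proper rigid space over $K$ in each of the following cases.
\begin{enumerate}
\item $k=2m$ is even and $h^{m,m}\ge c_m$, where $c_m$ is the coefficient of $s^m$ in
\[
\frac{(1+s+s^2)^{m(m-1)/2}}{(1-s)^{m^2+m+2}}.
\]
\item $k$ is odd and $h^{k,0}\le h^{k-1,1}+h^{k-3,3}+\cdots+h^{0,k}$.
\item $k=3$.
\end{enumerate}
\end{theorem}

Thus $c_1=4$ and $c_2=45$. For example, $(n,4,0)$ and $(n,0,0,0)$ are Hodge vectors for every $n$, although for $n>0$ both violate \eqref{petrov}.

\begin{theorem}\label{relations}
\begin{enumerate}
\item Let $k\ge2$. If an inequality $\sum_{p+q=k}\lambda_{p,q}h^{p,q}(X)\ge\lambda$ with real coefficients holds for all connected smooth proper $X$ over $K$, then every $\lambda_{p,q}$ is non-negative.
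\item Let $k,n\ge1$, and let $a^{p,q}$ be arbitrary integers for $1\le p+q\le k$. Then there is a connected smooth proper $X$ with $h^{p,q}(X)\equiv a^{p,q}\pmod n$ for all these $(p,q)$. In particular, no non-zero polynomial in the $h^{p,q}$ with $p+q\ge1$ vanishes on all such $X$.
\end{enumerate}
\end{theorem}

Theorem \ref{relations}, (1) settles the question of universal linear inequalities in every degree $k\ge2$. Theorem \ref{main} gives the complete list of Hodge vectors only for $k=3$. We have not tried to optimize $c_m$, and we do not know if any lower bound on $h^{m,m}$ is needed. For $k=1$ the hypothesis of Theorem \ref{main}, (2) reads $h^{1,0}\le h^{0,1}$, and we do not address its necessity. For odd $k\ge5$ that hypothesis is not necessary, by Theorem \ref{relations}, (1), but we do not know whether $(1,0,\ldots,0)$ occurs. Finally, our examples have large dimension, and we make no claim about constraints in a fixed dimension.

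\section*{Notational summary}

A \emph{space} is a connected smooth proper rigid analytic space over $K$. For gluing and for topological statements we use the associated Berkovich spaces \cite{Berkovich}. A compact Hausdorff analytic space covered by open subsets of analytifications of smooth varieties is smooth, separated and without boundary, hence proper.

We put $H^{p,q}(X)=H^q(X,\Omega^p_X)$, and write $H(X)$ for the sum of these groups. The \emph{degree} of a class of type $(p,q)$ is $p+q$. If $X$ is a space then $H(X)$ is finite-dimensional \cite{Kiehl1}. If in addition $D$ is smooth, separated and quasi-compact, we have the K\"unneth formula
\[
H(D\times X)=H(D)\otimes H(X).
\]
Indeed, a finite affinoid \v Cech complex on $X$ consists of Banach spaces of countable type and has finite-dimensional cohomology, so it is continuously homotopy equivalent to its cohomology.

The integer $k\ge1$ is fixed throughout. We use the following notation.

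\medskip
\begin{tabbing}
$P(X)$\hspace{14ex}\=the Hodge polynomial $\sum h^{p,q}(X)x^py^q$\\
$P(X)^G$\>$\sum\dim H^{p,q}(X)^G\,x^py^q$, for a group $G$ acting on $X$\\
$f_\ev$, $f_\odd$\>the parts of $f\in\ZZ[[x,y]]$ of even and odd total degree\\
$f\equiv f'$\>$f$ and $f'$ agree in total degrees $\le k$\\
$Q$, $E_b$\>the algebraic building blocks of Example \ref{algebraic}\\
$S_r$\>the glued space of Corollary \ref{schottky}\\
$F(U,W,b)$\>the space of Construction \ref{nil}\\
$M$, $\Delta$\>the instances of it in Propositions \ref{twoform} and \ref{threeform}.
\end{tabbing}

\section{Finite quotients}

Group actions are not assumed to be faithful.

\begin{lemma}\label{serre}
Let a finite group $G$ act on a space $Y$. Then there is a space $X$ with
\[
P(X)\equiv\frac{P(Y)^G}{1-xy}.
\]
\end{lemma}

\begin{proof}
By \cite{Serre}, Proposition 15, there is a smooth complete intersection $Z$ of dimension greater than $k$ on which $G$ acts freely by projective linear maps. In degrees $\le k$, $H(Z)$ has as a basis the powers of the hyperplane class, and these are invariant. The diagonal action on $Y\times Z$ is free. So the quotient $X$ exists (see \cite{CT}), and $Y\times Z\to X$ is finite \'etale. Hence $X$ is a space, and $H(X)=(H(Y)\otimes H(Z))^G$ because $K$ has characteristic zero.
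\end{proof}

\begin{definition}
A \emph{signed space} is a space $Y$ with an action of a finite group $G$ and a surjective character $\chi:G\to\{\pm1\}$. We write $P^+(Y)=P(Y)^G$, and $P^-(Y)$ for the Hodge polynomial of the $\chi$-eigenspace of $H(Y)$.
\end{definition}

The constant terms of $P^+(Y)$ and $P^-(Y)$ are $1$ and $0$.

\begin{lemma}\label{product}
Let $(Y_i,G_i,\chi_i)$, $1\le i\le s$, be signed spaces, with $s\ge1$. Let $G\subseteq\prod G_i$ be the kernel of $\prod\chi_i$. Then
\[
P\Big(\prod Y_i\Big)^G=\prod P^+(Y_i)+\prod P^-(Y_i).
\]
\end{lemma}

\begin{proof}
The $G$-invariants are the sum of the invariants of $\prod G_i$ and the eigenspace for $\prod\chi_i$. Now apply the K\"unneth formula.
\end{proof}

We call $(\prod Y_i,G)$ the \emph{signed product} of the $Y_i$.

\begin{example}\label{algebraic}
(1) Let $Q=\PP^1\times\PP^1$, with the group of order two which exchanges the factors. Then
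\[
P^+(Q)=1+xy+x^2y^2,\qquad P^-(Q)=xy.
\]

(2) Let $E$ be the elliptic curve with automorphism group $\mu_6$. For $b\ge1$, let $E_b=E^b$, with the group of all $(\zeta_i)\in\mu_6^b$ such that $\prod\zeta_i=\pm1$, and with $\chi=\prod\zeta_i$. A K\"unneth basis vector transforms by $\prod\zeta_i^{e_i}$ with $e_i\in\{0,\pm1\}$. This character is trivial on $\ker\chi$ exactly when all $e_i$ are equal. Thus
\[
P^+(E_b)=(1+xy)^b,\qquad P^-(E_b)=x^b+y^b.
\]
\end{example}

\section{Gluing along a graph}

\subsection{Local calculations}

\begin{construction}\label{chamber}
Let $\PP$ be the analytic projective space of dimension $2k+3$. Write its coordinates as $(\xi,\eta)$, where $\xi$ and $\eta$ each have $k+2$ entries, and let $|\cdot|$ be the maximum norm. Fix $r\ge0$, distinct elements $a_0,\ldots,a_r\in K$, and $t\in K^\times$ with $2|t|<|a_i-a_j|$ for $i\ne j$. Define continuous functions
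\[
\rho_i=\frac{|\eta-a_i\xi|}{|t\xi|}:\PP\longrightarrow[0,\infty].
\]
The sets $\{\rho_i\le2\}$ are pairwise disjoint, since at a common point we would have $\xi\ne0$ and $|a_i-a_j||\xi|\le2|t||\xi|$. Let $\sigma_i$ be the linear involution exchanging $t\xi$ and $\eta-a_i\xi$, so that $\rho_i\circ\sigma_i=1/\rho_i$. We shall use the compact analytic domains
\[
D_i=\{\rho_i\ge1\},\qquad D=\bigcap_{i=0}^rD_i,\qquad N_i=\{\rho_i=1\}\subseteq D.
\]
\end{construction}

\begin{lemma}\label{restriction}
For $q\le k$ and all $p$, the restriction maps from $H^{p,q}(\PP)$ to $H^{p,q}(D)$ and to $H^{p,q}(N_i)$ are isomorphisms.
\end{lemma}

\begin{proof}
For a compact analytic domain $V\subseteq\PP$, let $\cC(V)$ be the mapping fibre of
\[
R\Gamma(\PP,\Omega^p)\longrightarrow R\Gamma(V,\Omega^p).
\]
It suffices to show that $\cC(D)$ and $\cC(N_i)$ have no cohomology in degrees $<k+2$.

Use the coordinates $(t\xi,\eta-a_i\xi)$ to define a model of $\PP$ over the valuation ring $K^\circ$. Then $D_i$ is the generic fibre of the formal completion of the complement of one coordinate subspace of codimension $k+2$. In the same way, $N_i$ comes from the complement of two disjoint such subspaces. Choose $\varpi\in K$ with $0<|\varpi|<1$. Over $K^\circ/\varpi^j$, the local cohomology sheaves of a vector bundle along these subspaces are concentrated in degree $k+2$, as one sees from the \v Cech complex of the defining coordinates. Cohomology with supports therefore vanishes in degrees $<k+2$. This vanishing is preserved when we take the derived inverse limit over $j$ and invert $\varpi$. The claim follows for $N_i$ and $D_i$.

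If $V\cup V'=\PP$, the Mayer--Vietoris sequence gives $\cC(V\cap V')\cong\cC(V)\oplus\cC(V')$. The complements of the $D_i$ are disjoint, so by induction $\cC(D)\cong\bigoplus_i\cC(D_i)$.
\end{proof}

\subsection{Global calculations}

\begin{construction}\label{gluing}
Let $F$ be a space with automorphisms $\varphi_0=\id,\varphi_1,\ldots,\varphi_r$. Put
\[
D^\circ=\{\rho_i>1/2\text{ for all }i\},\qquad N_i^\circ=\{1/2<\rho_i<2\}\subseteq D^\circ.
\]
Take two copies of $D^\circ\times F$, and for each $i$ glue their open subsets $N_i^\circ\times F$ by $\sigma_i\times\varphi_i$. Call the result $X$.

Since $\sigma_i$ exchanges the two ends of $N_i^\circ$, the graph of the gluing is closed in the product of the two copies. So $X$ is Hausdorff. It is the union of two copies of $D\times F$, which meet in $\coprod_iN_i\times F$. Hence $X$ is compact, and therefore smooth and proper.
\end{construction}

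\begin{proposition}\label{MV}
Put $A=H(\PP)\otimes H(F)$, and let $\Gamma$ be the group generated by the $\varphi_i$. For $q\le k$ there is an exact sequence
\[
0\to\coker\big(\delta:(A^{p,q-1})^2\to(A^{p,q-1})^{r+1}\big)\to H^{p,q}(X)\to(A^{p,q})^\Gamma\to0,
\]
where $\delta(\alpha,\beta)=(\alpha-\varphi_i^*\beta)_i$. In particular, $X$ is connected.
\end{proposition}

\begin{proof}
Apply the Mayer--Vietoris sequence to the two copies of $D\times F$. For $q\le k$, Lemma \ref{restriction} and the K\"unneth formula identify both $H^{p,q}(D\times F)$ and $H^{p,q}(N_i\times F)$ with $A^{p,q}$. As $\sigma_i$ acts trivially on $H(\PP)$, the difference of the restriction maps is $\delta$. Its kernel is $A^\Gamma$ because $\varphi_0=\id$.
\end{proof}

We use each end of this sequence once.

\begin{corollary}\label{schottky}
For every $r\ge0$ there is a signed space $S_r$ with
\[
P^+(S_r)\equiv\frac1{1-xy},\qquad P^-(S_r)\equiv\frac{ry}{1-xy}.
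\]
\end{corollary}

\begin{proof}
Take $F$ to be a point. As the $\sigma_i$ are involutions, exchanging the two copies of $D^\circ$ defines an involution of $X$. It acts trivially on $\ker\delta=H(\PP)$. It restricts to $\sigma_i$ on $N_i$, and it exchanges the two sets of the cover, which changes the sign of the connecting homomorphism. So it acts by $-1$ on the image of $\coker\delta\cong H(\PP)^r$.
\end{proof}

\begin{corollary}\label{infinite}
Let $\Gamma$ be any group acting on a space $F$. Suppose $\iota$ is an involution of $F$ which commutes with $\Gamma$ and acts on $H^{p,q}(F)$ by $(-1)^{p+q}$ for $p+q\le k$. Then there is a space $X$ with an action of $\langle\iota\rangle$ such that
\[
\big(P(X)^{\langle\iota\rangle}\big)_\ev\equiv\frac{(P(F)^\Gamma)_\ev}{1-xy}.
\]
\end{corollary}

\begin{proof}
Since $H(F)$ is finite-dimensional, there are elements $\varphi_1,\ldots,\varphi_r\in\Gamma$ whose common fixed subspace is $H(F)^\Gamma$. Use them in Construction \ref{gluing}. Then $\iota$ acts on $X$, preserving both sets of the cover, and the sequence of Proposition \ref{MV} is equivariant. If $p+q\le k$ is even, $\iota$ acts by $-1$ on its first term and by $+1$ on its last.
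\end{proof}

The odd part of $P(X)^{\langle\iota\rangle}$ is usually very large, and we make no attempt to compute it.

\section{Cohomology of affine nilmanifolds}

\subsection{The spaces and their Hodge groups}

\begin{construction}\label{nil}
Let $U$ and $W$ be lattices, and let $b:U\times U\to W$ be an alternating bilinear map. Put $L=U\oplus W$. Let $\Pi$ be the set $L$ with the group law
\[
(u,w)(u',w')=(u+u',\,w+w'+b(u,u')).
\]
The same formula defines a free, properly discontinuous and cocompact action of $\Pi$ on $L_\RR$ by integral affine maps. The quotient $B=\Pi\backslash L_\RR$ is an integral affine nilmanifold.

Fix $t\in K$ with $0<|t|<1$. Let $T$, $T_U$ and $T_W$ be the analytic tori with cocharacter lattices $L$, $U$ and $W$. For $u\in U$, the map $b(u,\cdot)$ induces a homomorphism $b_u:T_U\to T_W$. We let $\Pi$ act on $T=T_U\times T_W$ by
\[
(u,w)\cdot(z,z')=\big(t^uz,\ t^w\,b_u(z)\,z'\big).
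\]
The tropicalization map $T\to L_\RR$, normalized by $t^\ell\mapsto\ell$, is proper and $\Pi$-equivariant. Hence
\[
F(U,W,b):=\Pi\backslash T
\]
is a space. The group $\Aut(U,W,b)$ of pairs of lattice automorphisms compatible with $b$ acts on it.
\end{construction}

We now describe a complex computing its Hodge groups. Let $U^*$ and $W^*$ be the duals over $K$, and let $\bar U^*$ and $\bar W^*$ be second copies of them. Put
\[
\cK={\bigwedge}\big(U^*\oplus\bar U^*\oplus W^*\oplus\bar W^*\big),
\]
where unbarred generators have type $(1,0)$ and barred ones have type $(0,1)$. For $\omega=\sum u_iv_i\in\bigwedge^2U^*$, set
\[
\omega'=\sum(\bar u_iv_i+u_i\bar v_i),\qquad\bar\omega=\sum\bar u_i\bar v_i.
\]
Each $\theta\in W^*$ gives a two-form $\omega_\theta=\theta\circ b$. Let $d$ be the derivation of $\cK$, of type $(0,1)$, which vanishes on $U^*\oplus\bar U^*$ and satisfies
\[
d\theta=\omega'_\theta,\qquad d\bar\theta=\bar\omega_\theta.
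\]
The number of factors from $W^*\oplus\bar W^*$ in a monomial is its \emph{$\theta$-degree}. The differential lowers it by one.

\begin{proposition}\label{model}
For $F=F(U,W,b)$ there are $\Aut(U,W,b)$-equivariant isomorphisms
\[
H^{p,q}(F)\cong H^q\big(\Pi,{\bigwedge}^pL^*\big)\cong H^{p,q}(\cK,d).
\]
\end{proposition}

The middle term is the cohomology of $B$ with coefficients in the $p$-th exterior power of its cotangent local system; compare \cite{GS}.

\begin{proof}
The torus $T$ is quasi-Stein, so it has no higher coherent cohomology \cite{Kiehl2}. Invariant forms trivialize $\Omega_T^p$. The Cartan--Leray spectral sequence therefore gives
\[
H^{p,q}(F)=H^q(\Pi,\cO(T)\otimes V),\qquad V={\bigwedge}^pL^*.
\]
Decompose $\cO(T)=K\oplus\cO'\oplus\cO''$ as a $\Pi$-module. Here $\cO'$ consists of the Laurent series on $T_U$ without constant term, and $\cO''$ of the series all of whose monomials are non-trivial on $T_W$.

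Choose a basis $w_1,w_2,\ldots$ of $W$. Split $\cO''$ into finitely many summands, according to the first $j$ for which the exponent of a monomial is non-zero on $w_j$. On the $j$-th summand, $w_j-1$ multiplies each monomial by a scalar $t^e-1$ with $e\ne0$. Since $|t^e-1|\ge1$, this operator is bijective. A module over an abelian group has no cohomology if some $w-1$ acts bijectively on it. As $W$ acts trivially on $V$, we get $H^*(W,\cO''\otimes V)=0$, and hence $H^*(\Pi,\cO''\otimes V)=0$.

The same argument shows $H^*(U,\cO')=0$. Now
\[
H^j(W,\cO'\otimes V)=\cO'\otimes V\otimes{\bigwedge}^jW^*,
\]
and $U$ acts unipotently on the last two factors. So the Hochschild--Serre spectral sequence gives $H^*(\Pi,\cO'\otimes V)=0$. This proves the first isomorphism.

The cohomology of a lattice in a simply connected nilpotent Lie group, with coefficients in a unipotent representation, is naturally isomorphic to the Lie algebra cohomology \cite{Mostow}. Here the Lie algebra is $L_\QQ$, with bracket $[(u,w),(u',w')]=(0,2b(u,u'))$, and $(u,w)$ acts on the representation $L_\QQ$ by $(u',w')\mapsto(0,b(u,u'))$. Its Chevalley--Eilenberg complex with coefficients in $\bigwedge L^*$ is $(\cK,d)$, after rescaling $W^*$ and $\bar W^*$ by non-zero constants.
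\end{proof}

\subsection{A Koszul lemma}

The next lemma says that a sum of many copies of a system of quadrics behaves like a regular sequence in low degrees.

\begin{lemma}\label{koszul}
Let $V$ be a finite-dimensional $K$-vector space, and let $r_1,\ldots,r_s\in\bigwedge^2V$ be linearly independent. Let $e\ge1$ and $g\ge s(2e+1)$. Let $R_a\in\bigwedge^2(V^{\oplus g})$ be the sum of the $g$ copies of $r_a$. Consider
\[
{\bigwedge}(V^{\oplus g})\otimes{\bigwedge}(\theta_1,\ldots,\theta_s),\qquad d\theta_a=R_a,
\]
with all generators of degree one. Then every cocycle of degree $\le e$ and of positive $\theta$-degree is a coboundary.
\end{lemma}

\begin{proof}
This is the Koszul complex of the commuting operators $R_a$ on $(\bigwedge V)^{\otimes g}$. We degenerate it. Choose a homogeneous basis of $\bigwedge V$ containing $1,r_1,\ldots,r_s$. Divide the $g$ tensor factors into $s$ groups, each of size at least $2e+1$. In a factor belonging to the $a$-th group, give $r_a$ weight $0$, and give every other basis vector a weight equal to its degree.

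Conjugate by the operator $\lambda^{\text{weight}}$. In such a factor, the matrix entry $1\mapsto r_a$ of multiplication by $r_a$ is unchanged. Every other non-zero entry of multiplication by any $r_{a'}$ acquires a positive power of $\lambda$. So we get a family of complexes, polynomial in $\lambda$, whose members for $\lambda\ne0$ are isomorphic to the given one. By semicontinuity it is enough to prove the statement at $\lambda=0$.

There $R_a$ acts only on the tensor product $M_a$ of the factors in the $a$-th group. The complex is the tensor product of the complexes $M_a\theta_a\to M_a$. So it suffices to show that $R_a$ is injective on $M_a$ in degrees $\le e$.

Each factor of $M_a$ is the direct sum of $\langle1,r_a\rangle\cong K[z]/(z^2)$ and a subspace in positive degrees on which the operator vanishes. Expand the tensor product accordingly. The summands which are non-zero in some degree $\le e$ are sums of positive or zero shifts of
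\[
K[z_1,\ldots,z_l]/(z_1^2,\ldots,z_l^2),\qquad l\ge e+1,
\]
where $\deg z_i=2$ and $R_a$ acts as $z_1+\cdots+z_l$. This is the raising operator on the $l$-th tensor power of the standard representation of $\mathfrak{sl}_2$. It is injective in degrees $<l$.
\end{proof}

\subsection{Isolating a two-form}\label{heisenberg}

Fix $g\ge2(2k+1)$. Take $U=\ZZ^{2g}$ with coordinates $u_i,v_i$, and $W=\ZZ$, with $b$ given by $\omega=\sum_{i=1}^gu_iv_i$. Put $\Lambda=\bigwedge(U^*\oplus\bar U^*)$. By Lemma \ref{koszul} with $s=2$,
\begin{equation}\label{quotient}
H(\cK,d)=\Lambda/(\omega',\bar\omega)\quad\text{in degrees}\le k.
\end{equation}

\begin{proposition}\label{twoform}
There is a signed space $M$ with $P^\pm(M)_\odd\equiv0$ and
\[
P^-(M)\equiv x^2+(\text{terms of degree}\ge4).
\]
\end{proposition}

\begin{proof}
Let $M=F(U,W,b)$ for the data above. Let $G$ be the group of signed permutations of the coordinates which send $\omega$ to $\pm\omega$. Let $\chi$ be this sign, and let $G$ act on $W$ through $\chi$. Since $-1\in\ker\chi$, the statement about odd degrees follows from \eqref{quotient}.

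We compute the $\chi$-eigenspace in $\Lambda^2$. Changing the sign of a single pair $(u_i,v_i)$ shows that only products of two variables with the same index occur. Permuting the pairs shows that an eigenvector is determined by its part with index $1$. That part must transform by the determinant under the dihedral group of order $8$ acting on $V=\langle u_1,v_1\rangle$. Now
\[
{\bigwedge}^2(V\oplus V)\cong\big({\bigwedge}^2V\big)^{\oplus3}\oplus\operatorname{Sym}^2V,
\]
and the determinant does not occur in $\operatorname{Sym}^2V$. So the eigenspace has basis $\omega,\omega',\bar\omega$, and only $\omega$ survives in \eqref{quotient}.
\end{proof}

\subsection{Isolating a class of even degree}

The class $\omega^2$ contributes to $P^+(M)$, which makes $M$ unsuitable in even degree. We now replace the finite group by an infinite one.

\begin{proposition}\label{cycle}
Let $k=2m$, and let $p+q=k$ with $p\ge q\ge0$. There are a space $F$ and a group $\Gamma$ acting on it with
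\[
P(F)^\Gamma\equiv1+x^py^q,
\]
together with an involution $\iota$ as in Corollary \ref{infinite}.
\end{proposition}

\begin{proof}
\emph{Step 1. The space and the group.} Put $a=(p-q)/2$, so that $m-a=q$. Choose a totally real Galois number field of degree greater than $k$. Let $\fo$ be its ring of integers, $\Gal$ its Galois group, and $I$ its set of embeddings into $K$. Put $R=\fo\otimes_\ZZ\fo$, so that $R\otimes K=K^{I\times I}$. Let $g$ be as in \S\ref{heisenberg}.

We use indices $j=1,\ldots,m$, read modulo $m$. Put $U_j=R^{2g}$. For $j\le a$, let $W_j=R$, and let $b_j$ be the standard $R$-valued symplectic form. For $j>a$, let $W_j=0$. Define
\[
F=F\Big(\bigoplus U_j,\ \bigoplus W_j,\ \bigoplus b_j\Big).
\]
Let $\Gamma$ be generated by the following automorphisms of these data.
\begin{enumerate}
\item[(a)] The group $\Sp_{2g}(R)$ acting on $U_j$, for each $j\le a$, and the split group $\SO_{2g}(R)$ acting on $U_j$, for each $j>a$.
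\item[(b)] The group $(\fo^\times)^m$, where $(\epsilon_j)$ acts on $U_j$ by the scalar $\epsilon_j\otimes\epsilon_{j+1}^{-1}$, and on $W_j$ by its square.
\item[(c)] The group $\Gal^m$, where $(\gamma_j)$ acts on $U_j$ and $W_j$ by $\gamma_j\otimes\gamma_{j+1}$.
\end{enumerate}
Let $\iota$ act by $-1$ on every $U_j$ and trivially on every $W_j$. It commutes with $\Gamma$.

The complex $\cK$ of $F$ is a tensor product of complexes indexed by the triples $(j;i,i')$ with $i,i'\in I$. By \eqref{quotient}, in degrees $\le k$ the cohomology of the factor $(j;i,i')$ is $\Lambda/(\omega',\bar\omega)$ if $j\le a$. It is $\Lambda$ if $j>a$. In particular $\iota$ acts as required.

\smallskip
\emph{Step 2. The invariants of the groups in} (a). The ring $R$ is Zariski dense in $K^{I\times I}$, and $\Sp_{2g}$ and $\SO_{2g}$ are generated by their root subgroups. So the Zariski closure of the group generated by (a) is the product of one copy of $\Sp_{2g}$ or $\SO_{2g}$ for each triple $(j;i,i')$. We may therefore take invariants factor by factor.

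By the first fundamental theorem of invariant theory \cite{Weyl}, the invariants of either group in $\Lambda$ in degrees $<2g$ are generated by the quadratic contractions. For $\Sp_{2g}$ these are $\omega$, $\omega'$ and $\bar\omega$. By reductivity, the invariants of $\Lambda/(\omega',\bar\omega)$ are then spanned by the powers of $\omega$. For $\SO_{2g}$, the contractions of types $(2,0)$ and $(0,2)$ vanish because the variables anticommute. This leaves only
\[
\kappa=\sum_{l=1}^g(u_l\bar v_l+v_l\bar u_l),
\]
of type $(1,1)$. The powers $\omega^e$ and $\kappa^e$ with $e\le m$ are non-zero in cohomology. For $\omega^e$ this is because the ideal $(\omega',\bar\omega)$ contains no non-zero element of type $(2e,0)$.

Write $z_{j;i,i'}$ for the class $\omega$ or $\kappa$ of the factor $(j;i,i')$. We have shown that the invariants of (a) in degrees $\le k$ have as a basis the monomials in the $z_{j;i,i'}$ with at most $m$ factors.

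\smallskip
\emph{Step 3. The invariants of the units.} Regard $z_{j;i,i'}$ as an edge from $(j,i)$ to $(j+1,i')$ in a directed graph with vertex set $\ZZ/m\times I$. A monomial is then a multiset of at most $m$ edges. Let $d_{j,i}$ be its number of outgoing edges at $(j,i)$ minus its number of incoming edges there. The element $(\epsilon_j)$ of (b) multiplies the monomial by
\[
\prod_j\prod_{i\in I}i(\epsilon_j)^{2d_{j,i}}.
\]
By Dirichlet's unit theorem, this character is trivial if and only if, for each $j$, the number $d_{j,i}$ is independent of $i$. The edges meet at most $2m<|I|$ vertices, so for each $j$ some $d_{j,i}$ is zero. Thus the monomial is invariant exactly when all $d_{j,i}$ vanish, that is, when it is a union of directed cycles.

Every directed cycle has length divisible by $m$. Hence the invariant monomials with at most $m$ factors are $1$ and
\[
z_{1;i_1,i_2}\,z_{2;i_2,i_3}\cdots z_{m;i_m,i_1},\qquad(i_1,\ldots,i_m)\in I^m.
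\]
The latter have type $(2a+q,q)=(p,q)$.

\smallskip
\emph{Step 4. The invariants of the Galois groups.} The group (c) permutes the $z_{j;i,i'}$, and it acts simply transitively on $I^m$. So the sum of the monomials just listed spans the $\Gamma$-invariants of positive degree $\le k$.
\end{proof}

\subsection{Isolating a three-form}

\begin{proposition}\label{threeform}
There is a signed space $\Delta$ such that, in degrees $\le3$,
\[
P^+(\Delta)_\odd=0,\qquad P^-(\Delta)_\odd=x^3.
\]
\end{proposition}

\begin{proof}
Let $g\ge126$. Let $U=\ZZ^{3g^2}$, and arrange its coordinates in three $g\times g$ matrices
\[
A=(a_{ij}),\qquad B=(b_{jl}),\qquad C=(c_{li}).
\]
We regard $i$, $j$ and $l$ as ranging over three disjoint index sets. The entries of $AB$, $BC$ and $CA$ are two-forms on $U$. Take them as the components of an alternating map to $W=\ZZ^{3g^2}$, and let $\Delta$ be the resulting space. Arrange the generators of $W^*$ and $\bar W^*$ in matrices too, so that
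\[
d\Theta^{AB}=\bar AB+A\bar B,\qquad d\bar\Theta^{AB}=\bar A\bar B,
\]
and cyclically.

Let $G_0$ be the product of the groups of signed permutations of the three index sets. Let $G=G_0\times\{\pm1\}$, where $-1$ acts by $-1$ on $U$ and trivially on $W$, and let $\chi$ be the second projection. The form $\tr(ABC)$ is a $\chi$-eigenvector. So it suffices to prove that $H(\cK)^{G_0}$ vanishes in degree $1$, and has basis $\tr(ABC)$ in degree $3$.

\smallskip
\emph{Step 1. One corner.} Let $\cK_{AB}$ be the subcomplex generated by the entries of $A$, $B$, $\Theta^{AB}$ and their barred versions. We claim that every cocycle in $\cK_{AB}$ of degree $\le3$ and positive $\theta$-degree is a coboundary in $\cK_{AB}$.

This complex is graded by the multisets of indices $i$ and $l$ which occur. A homogeneous cocycle of degree $\le3$ involves at most three values of $i$ and three values of $l$. The subcomplex using only those values has the form considered in Lemma \ref{koszul}, with $j$ indexing the $g$ summands, $s\le18$ and $e=3$. Since $g\ge18\cdot7$, the claim follows. The same holds for $\cK_{BC}$ and $\cK_{CA}$.

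\smallskip
\emph{Step 2. Invariant cochains.} Each generator of $\cK$ carries two indices from different sets. In a monomial of a $G_0$-invariant cochain, every index occurs an even number of times. So there are no invariant cochains of degree $1$, and a monomial of degree $3$ has one factor of each of the index types $ij$, $jl$ and $li$.

Grade $\cK$ by $\ZZ^3$, giving $A$, $B$, $C$ the three basis vectors as weights, $\Theta^{AB}$ the weight $(1,1,0)$, and so on, with bars ignored. Both $d$ and $G_0$ preserve this grading. Up to cyclic permutation and the placing of bars, an invariant monomial of degree $3$ has one of the shapes
\[
ABC,\qquad AB\,\Theta^{AB},\qquad\Theta^{BC}B\,\Theta^{AB},\qquad\Theta^{BC}\Theta^{CA}\Theta^{AB}.
\]
Their weights are $(1,1,1)$, $(2,2,0)$, $(1,3,1)$ and $(2,2,2)$. So we can treat an invariant cocycle $\zeta$ of each shape separately. If $\zeta$ is a coboundary, it is the coboundary of an invariant cochain, by averaging.

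\smallskip
\emph{Step 3. The shapes of positive $\theta$-degree.} In weight $(2,2,0)$, $\zeta$ is a coboundary by Step 1.

In weight $(1,3,1)$, write $\zeta=\sum\theta_\mu\zeta_\mu$. Here $\theta_\mu$ runs through the entries of $\Theta^{AB}$ and $\bar\Theta^{AB}$, and $\zeta_\mu\in\cK_{BC}$ has degree $2$ and $\theta$-degree $1$. The terms of $d\zeta=0$ containing $\theta_\mu$ give $d\zeta_\mu=0$. By Step 1, $\zeta_\mu$ is the coboundary of an element of degree $1$ and $\theta$-degree $2$. Thus $\zeta_\mu=0$.

In weight $(2,2,2)$, $\zeta$ lies in $\bigwedge^3(W^*\oplus\bar W^*)$. The map $d$ is injective there, because it is injective on $W^*\oplus\bar W^*$. So $\zeta=0$.

\smallskip
\emph{Step 4. The shape $ABC$.} The invariants are spanned by the eight traces obtained from $\tr(ABC)$ by placing bars. These traces are invariant under cyclic rotation of the factors. Let $e_1,e_2,e_3$ be the three with one bar. Then $d\tr(\Theta^{AB}C)=e_1+e_2$, and cyclically. Since $e_1+e_2$, $e_2+e_3$ and $e_3+e_1$ are linearly independent, all three $e_i$ are coboundaries. The formulas
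\[
d\tr(\bar\Theta^{AB}C)=\tr(\bar A\bar BC),\qquad d\tr(\bar\Theta^{AB}\bar C)=\tr(\bar A\bar B\bar C)
\]
and their cyclic permutations dispose of the traces with two or three bars. Finally $\tr(ABC)$ is non-zero of type $(3,0)$, so it is not a coboundary.
\end{proof}

\section{Realization of Hodge vectors}

\subsection{Even degree}

\begin{proof}[Proof of Theorem \ref{main}, (1)]
For $p+q=k$ and $p>q$, put $n^{p,q}=h^{p,q}$. Put $n^{m,m}=h^{m,m}-c_m\ge0$. Take the product of $n^{p,q}$ copies of the space of Proposition \ref{cycle}, over all $p\ge q$, with the product of the groups and the diagonal involution. Corollary \ref{infinite} gives a space with a finite group action whose polynomial of invariants $f$ satisfies
\[
f_\ev\equiv\frac1{1-xy}+\sum_{p\ge q}n^{p,q}x^py^q.
\]

Now let $0\le p<m$ and $q=k-p$. Form the signed product of $p$ copies of $Q$, one copy of $S_r$ with $r=h^{p,q}$, and $q-p-1$ copies of $S_1$. By Lemma \ref{product}, its polynomial of invariants is
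\[
f_p\equiv\frac{(1+xy+x^2y^2)^p}{(1-xy)^{q-p}}+h^{p,q}x^py^q.
\]

Apply Lemma \ref{serre} to the product of these $m+1$ spaces, with the product of their groups. We obtain a space $X$ with
\[
P(X)\equiv\frac{f\,f_0\cdots f_{m-1}}{1-xy}.
\]
Only the factor $f$ has odd terms of degree $\le k$. So we may replace $f$ by $f_\ev$ when computing the even part. Since
\[
\sum_{p=0}^{m-1}p=\frac{m(m-1)}2,\qquad\sum_{p=0}^{m-1}(k-2p)=m^2+m,
\]
we find
\[
P(X)_\ev\equiv\frac{(1+xy+x^2y^2)^{m(m-1)/2}}{(1-xy)^{m^2+m+2}}+\sum_{p\ge q}n^{p,q}x^py^q+\sum_{p<q}h^{p,q}x^py^q.
\]
In degree $k$ the first summand contributes $c_mx^my^m$. This gives the required vector.
\end{proof}

\subsection{Odd degree}

Let $k$ be odd. Call a homogeneous polynomial $f$ of degree $k$ \emph{attainable} if there is a space $Y$ with an action of a finite group $G$ such that $(P(Y)^G)_\odd\equiv f$. The zero polynomial is attainable. Sums of attainable polynomials are attainable, by taking products. By Lemma \ref{serre}, the coefficients of an attainable polynomial form the Hodge vector of a space.

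\begin{proof}[Proof of Theorem \ref{main}, (2) and (3)]
The signed spaces $M$, $Q$, $S_1$ and $E_b$ all have $P^+_\odd\equiv0$. The terms of lowest degree in $P^-$ are $x^2$, $xy$, $y$ and $x^b+y^b$ respectively. By Lemma \ref{product}, every product of such terms which has degree $k$ is attainable.

If $p+q=k$ and $q\ge1$, write $p=2a+\varepsilon$ with $\varepsilon\in\{0,1\}$. Then
\[
x^py^q=(x^2)^a(xy)^\varepsilon y^{q-\varepsilon}
\]
is attainable. If moreover $p$ is even, so is
\[
x^k+x^py^q=(x^2)^{p/2}(x^q+y^q).
\]
Under the hypothesis of (2), each of the $h^{k,0}$ copies of $x^k$ can be matched with a different copy of a monomial $x^py^q$ with $p$ even. So $\sum h^{p,q}x^py^q$ is a sum of attainable polynomials.

For $k=3$, the monomial $x^3$ is itself attainable, by Proposition \ref{threeform} and Lemma \ref{product} with $s=1$. This proves (3).
\end{proof}

\subsection{Inequalities and congruences}

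\begin{proof}[Proof of Theorem \ref{relations}, (1)]
It suffices to find, for each $(p,q)$ with $p+q=k$, a sequence of spaces along which $h^{p,q}\to\infty$ while the other Hodge numbers of degree $k$ are $o(h^{p,q})$. Theorem \ref{main} provides such a sequence unless $k\ge5$ is odd and $(p,q)=(k,0)$. In that case write $k=2s+3$.

For $\nu\ge1$, let $M_\nu$ be the product of $\nu$ copies of the signed space $M$. Its group consists of the tuples on whose entries $\chi$ takes a single value, and its character is that value. Writing $P^\pm$ for $P^\pm(M)$, we have
\[
P^\pm(M_\nu)=\tfrac12\big((P^++P^-)^\nu\pm(P^+-P^-)^\nu\big).
\]
These polynomials have no odd terms of degree $\le k$. Their coefficients in degree $2j\le k$ are $O(\nu^j)$, and the term of lowest degree in $P^-(M_\nu)$ is $\nu x^2$.

Apply Lemma \ref{serre} to the signed product of $\Delta$ and $s$ copies of $M_\nu$. This gives a space $X_\nu$ with
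\[
P(X_\nu)\equiv\frac{P^+(\Delta)P^+(M_\nu)^s}{1-xy}+\frac{P^-(\Delta)P^-(M_\nu)^s}{1-xy}.
\]
In each summand, a term of degree $k$ must use an odd term from $\Delta$. In the first summand that odd term has degree at least $5$, which leaves degree at most $2(s-1)$ for the other factors. So the contribution is $O(\nu^{s-1})$. In the second summand it has degree at most $3$, so the contribution is exactly $\nu^sx^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}, (2)]
Let $\mathcal U$ be the finite multiplicative group of elements with constant term $1$ in $(\ZZ/n)[x,y]/(x,y)^{k+1}$. The images of the Hodge polynomials of spaces form a submonoid $\mathcal S\subseteq\mathcal U$, hence a subgroup. It contains $(1-xy)^{-1}$, the image of $P(\PP^k)$. By Lemma \ref{serre} it therefore contains $P(Y)^G$ for every action of a finite group on a space.

Take the signed product of $i$ copies of $S_1$ and $j$ copies of $E_1$, where $1\le i+j\le k$. Dividing its polynomial of invariants by $P^+(S_1)^iP^+(E_1)^j\in\mathcal S$, we see that $\mathcal S$ contains
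\[
1+y^i(x+y)^j+(\text{terms of degree}>i+j).
\]
For fixed $e=i+j$, the polynomials $y^i(x+y)^j$ are a basis over $\ZZ$ of the forms of degree $e$. Hence these elements generate every graded piece of the filtration of $\mathcal U$ by degree, and $\mathcal S=\mathcal U$.

Finally, suppose a polynomial $\Phi$ in finitely many $h^{p,q}$ with $p+q\ge1$ vanishes on all spaces. By expanding its coefficients in a basis over $\QQ$ and clearing denominators, we may assume they are integers. For every integer point $a$, the first part shows that $\Phi(a)$ is divisible by every $n$. Thus $\Phi=0$.
\end{proof}

\end{document}
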